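\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rar}{\rightarrow}
\newcommand{\lrar}{\longrightarrow}
\newcommand{\lstk}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\stmod}{\operatorname{stmod}}
\newcommand{\StMod}{\operatorname{StMod}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\gn}{\operatorname{gn}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tate}{\widehat{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
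\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\up}{{\uparrow}^G}

\begin{document}

\title{The finite groups with finite ghost number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{ghost number} of a modular group algebra $kG$ is the nilpotency
degree of the ideal of maps killed by Tate cohomology in the thick subcategory
generated by $k$. It is finite for $p$-groups, and Christensen and Wang
conjectured that it is finite for every finite group. We disprove this
conjecture and determine the groups for which it holds: the ghost number is
finite if and only if every element of order $p$ has a $p$-nilpotent
centraliser. It then lies between the ghost number of a Sylow $p$-subgroup and
$r$ times that number, where $r$ is the $p$-rank. The criterion comes from a
structure theorem: a thick subcategory of the stable module category of a
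finite group is strongly generated if and only if it is a product of blocks.
We also answer two other questions about ghosts. The ghost number depends on
the field only through its characteristic, and the ghost length of a module can
be smaller than its generating length.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$, a field $k$ whose characteristic $p$ divides $|G|$, and
a Sylow $p$-subgroup $P$ of $G$. We write $\stmod(kG)$ for the triangulated
category of finite-dimensional $kG$-modules modulo projectives, and $\thick(k)$
for the thick subcategory generated by the trivial module. A map is a
\emph{ghost} when Tate cohomology sends it to zero. The analogue of Freyd's
generating hypothesis~\cite{Freyd} asserts that $\thick(k)$ contains no
non-zero ghosts, and it is true only when $P$ is $C_2$ or $C_3$~\cite{CaCM}.

To quantify this failure, Chebolu, Christensen and Min\'a\v{c}~\cite{CCM}
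introduced two invariants. The \emph{ghost number} $\gn(kG)$ is the least $n$
for which all $n$-fold composites of ghosts in $\thick(k)$ vanish. The
\emph{generating number} $\gen(kG)$ is the least $n$ for which every object of
$\thick(k)$ can be built in $n$ steps from suspensions of $k$. They worked with
$p$-groups, and their basic theorem is that both numbers are then finite.
Christensen and Wang~\cite{CW1,CW2} extended the definitions to all finite
groups. They proved that the ghost number is finite when $k$ generates the
principal block, and conjectured that it is always finite
\cite[Section~4.2]{CW2}.

Our main result, Theorem~\ref{thm:main}, decides finiteness for every finite
group: \emph{the ghost number of $kG$ is finite if and only if $C_G(g)$ is
$p$-nilpotent for every element $g$ of order $p$, and in that case}
\[
\gn(kP)\le \gn(kG)\le \gen(kG)\le r\cdot\gn(kP),
\]
\emph{where $r$ is the $p$-rank of $G$.} (A group is $p$-nilpotent if it has a
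normal $p$-complement.) So the conjecture is false. It fails for
$C_3\times S_3$ at the prime $3$, for $SL_2(3)$ at the prime $2$, and for all
large symmetric groups at every prime. By a theorem of Benson~\cite{Ben1},
completing work of Benson, Carlson and Robinson~\cite{BCR}, the condition on
centralisers holds exactly when $k$ generates the principal block. Thus its
sufficiency was known, as was the lower bound $\gn(kP)$~\cite{CW2}. The
necessity and the upper bound are new.

Necessity follows from a theorem about arbitrary thick subcategories. Ghosts
can be defined using any module $X$ in place of $k$. We show in
Theorem~\ref{thm:blocks} that \emph{the resulting ghost number of $\thick(X)$
is finite if and only if $\thick(X)$ is strongly generated, and that this
happens if and only if $\thick(X)$ is a product of stable categories of
blocks.} This holds for every symmetric algebra with finitely generated
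cohomology. The closest earlier result is that of Steen and
Stevenson~\cite{SS}, who proved that no proper non-zero thick \emph{tensor
ideal} of $\stmod(kG)$ is strongly generated. That result does not apply to
$\thick(k)$, which is an ideal only when it is the whole category. Oppermann
and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{OS} have a similar theorem for
subcategories of a bounded derived category which contain the perfect
complexes. It does not apply either, since strong generation need not lift from
the stable category to the derived category.

The difficulty is that Tate cohomology is rarely finitely generated, so that
universal ghosts usually have infinite-dimensional targets. In
Section~\ref{sec:eventual} we get around this by working with maps which are
zero on cohomology in large degrees. Such maps exist in abundance between
finite-dimensional modules, and we show that their composites are controlled by
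composites of true ghosts between periodic modules. The passage to
finite-dimensional targets does lose information. In
Section~\ref{sec:lengths} we construct a module over $(C_2)^3$ with ghost
length two and generating length three, answering a question left open in
\cite[Section~2.3]{CW1}. We also prove in Proposition~\ref{prop:field} that
$\gn(kG)=\gn(\Fp G)$, which answers the question about fields in
\cite[Section~4]{CCM} for the ghost number. Section~\ref{sec:computing}
contains exact computations, including those for all groups with cyclic Sylow
$p$-subgroups.

We have not been able to decide whether the factor $r$ in the upper bound can
be removed. Removing it would prove the conjecture of~\cite{CW1} that
$\gn(kG)=\gen(kG)$. Our theorem establishes that equality when $r=1$ and
whenever either side is infinite.

Modules are finite-dimensional unless we say that they lie in the stable
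category $\StMod(kG)$ of all modules. The suspension is $\Sigma=\Omega^{-1}$.
For standard facts on group cohomology and support varieties we refer
to~\cite{Ben2}.

\section{Eventual ghosts}\label{sec:eventual}

In this section and the next, $A$ is a finite-dimensional self-injective
$k$-algebra and $\T=\stmod(A)$. We assume that $A$ has \emph{finitely generated
cohomology}, in the following sense. A polynomial ring
$R=k[\zeta_1,\dots,\zeta_r]$ on generators of positive even degree maps to the
graded centre of $\T$, and
\[
\tExt^{\ge 0}(M,N)=\bigoplus_{i\ge0}\uHom(\Omega^iM,N)
\]
is a finitely generated $R$-module for all $M$ and $N$. For $A=kG$ this holds
with $r$ the $p$-rank of $G$, by theorems of Evens, Venkov and Quillen
\cite[Chapters 4 and 5]{Ben2}. It also holds for the group algebra of any
finite group scheme~\cite{FS}.

Fix a non-zero object $X$ of $\T$ and put $H^i(M)=\uHom(\Omega^iX,M)$. A map
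$f$ is a \emph{ghost} if $H^i(f)=0$ for all $i$, and an \emph{eventual ghost}
if $H^i(f)=0$ for all large $i$. Both classes are ideals, and both are closed
under $\Omega$ and $\Sigma$.

Let $\langle X\rangle_1$ consist of the summands of finite sums of the objects
$\Omega^iX$. Let $\langle X\rangle_n$ consist of the summands of extensions of
objects of $\langle X\rangle_{n-1}$ by objects of $\langle X\rangle_1$. The
\emph{generating length} of $M\in\thick(X)$ is the least $n$ with
$M\in\langle X\rangle_n$. Its \emph{ghost length} is the least $n$ for which
every composite of $n$ ghosts in $\thick(X)$ starting at $M$ is zero. The
suprema of these lengths are denoted $\gen(X)$ and $\gn(X)$. For the trivial
$kG$-module they are $\gen(kG)$ and $\gn(kG)$. The category $\thick(X)$ is
\emph{strongly generated} if $\gen(X)$ is finite. The \emph{ghost lemma} says
that any $n$-fold composite of ghosts out of an object of $\langle X\rangle_n$
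is zero, whatever the targets; see the proof of \cite[Proposition~4.3]{CCM}. In
particular, $\gn(X)\le\gen(X)$.

\subsection{Koszul objects}
For a homogeneous element $\xi\in R$, define $M/\xi$ by a triangle
\[
\Omega^{|\xi|}M\lstk{\xi}M\lstk{\iota}M/\xi\lstk{\partial}\Omega^{|\xi|-1}M.
\]
This object lies in $\thick(M)$. The element $\xi$ acts nilpotently on it, and
so does every homogeneous element which acts nilpotently on $M$. If all the
$\zeta_j$ act nilpotently on an object $M$, then $\tExt^i(M,A/J(A))$ vanishes
for large $i$. So $M$ has finite projective dimension and is zero in $\T$. The
idea of combining Koszul objects with maps that vanish in large degrees appears
in the work of Bergh, Iyengar, Krause and Oppermann~\cite{BIKO} on lower bounds
for dimensions.

A \emph{point} is a homogeneous prime $\fm$ of $R$ with $\dim R/\fm=1$. We say
that $M$ is \emph{concentrated at} $\fm$ if every homogeneous element of $\fm$
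acts nilpotently on $M$. The \emph{local ghost number} $\loc(X)$ is the least
$n$ such that, for every point $\fm$, every composite of $n$ ghosts between
objects of $\thick(X)$ concentrated at $\fm$ is zero. It is infinite if there
is no such $n$. Clearly $\loc(X)\le\gn(X)$.

\begin{prop}\label{prop:periodic}
An eventual ghost $f\colon M\rar N$ whose target is concentrated at a point
$\fm$ is a ghost.
\end{prop}

\begin{proof}
Choose $j$ with $\zeta_j\notin\fm$. The radical of $(\fm,\zeta_j)$ is
$(\zeta_1,\dots,\zeta_r)$, so $N/\zeta_j=0$ and $\zeta_j$ acts bijectively on
$H^*(N)$. For $v\in H^*(M)$ and large $t$ we have
$\zeta_j^tf(v)=f(\zeta_j^tv)=0$. Hence $f(v)=0$.
\end{proof}

A map of Koszul objects induced by a ghost need not be a ghost. In large
degrees this can be repaired by raising the exponent in the source.

\begin{prop}\label{prop:koszul}
Let $f\colon M\rar N$ be an eventual ghost, let $\xi\in R$ be homogeneous, and
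let $t\ge1$. Then there are an integer $s\ge t$ and an eventual ghost
$f'\colon M/\xi^s\rar N/\xi^t$ with $f'\iota=\iota f$.
\end{prop}

\begin{proof}
Since $H^{\ge0}(M)$ is noetherian, its $\xi$-power torsion is killed by a
single power $\xi^c$. Put $s=t+c$. By completing commutative squares to maps of
triangles, we obtain maps $\pi\colon M/\xi^s\rar M/\xi^t$ and
$g\colon M/\xi^t\rar N/\xi^t$ with
\[
\pi\iota=\iota,\qquad \partial\pi=\xi^c\partial,\qquad g\iota=\iota f.
\]
Let $v\in H^i(M/\xi^s)$ with $i$ large. Then $\partial v$ is an element of
$H^{\ge0}(M)$ killed by $\xi^s$, so $\partial\pi v=\xi^c\partial v=0$. Thus
$\pi v=\iota u$ for some $u\in H^i(M)$, and $g\pi v=\iota fu=0$. We may
therefore take $f'=g\pi$.
\end{proof}

\subsection{Composites of eventual ghosts}
Call a map $f\colon M\rar N$ \emph{torsion} if it is killed in $\tExt^*(M,N)$
by a power of each $\zeta_j$.

\begin{prop}\label{prop:torsion}
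If $n=\loc(X)$ is finite, then every composite of $n$ eventual ghosts in
$\thick(X)$ is torsion.
\end{prop}

\begin{proof}
Suppose that the composite $f$ of eventual ghosts $M_0\rar\cdots\rar M_n$ in
$\thick(X)$ is not torsion. Its annihilator is then contained in a point $\fm$.
So $f$ is non-zero in the localisation $E_\fm$ of $E=\tExt^*(M_0,M_n)$. Each
$\zeta_j$ acts locally nilpotently on $E/E^{\ge0}$, and therefore
$E_\fm=(E^{\ge0})_\fm$ is finitely generated over the local ring $R_\fm$.

Let $\xi\in\fm$ be homogeneous. By Krull's intersection theorem,
$f\notin\xi^tE_\fm$ for some $t$. Since $E/\xi^tE$ embeds in
$\tExt^*(M_0,M_n/\xi^t)$, the map $\iota f$ is non-zero at $\fm$. Applying
Proposition~\ref{prop:koszul} from right to left gives eventual ghosts
\[
M_0/\xi^{t_0}\lrar M_1/\xi^{t_1}\lrar\cdots\lrar M_n/\xi^{t}
\]
whose composite $f'$ satisfies $f'\iota=\iota f$. Hence $f'$ is also non-zero
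at $\fm$.

Carry out this step for each member of a finite set of homogeneous generators
of $\fm$ in turn. We arrive at a non-zero composite of $n$ eventual ghosts
between objects of $\thick(X)$ concentrated at $\fm$. These maps are ghosts by
Proposition~\ref{prop:periodic}, which contradicts the definition of $n$.
\end{proof}

\begin{prop}\label{prop:nilpotent}
Every composite of $r$ torsion maps is zero.
\end{prop}

\begin{proof}
Let $M_0\rar\cdots\rar M_r$ be torsion maps. We claim that $M_0\rar M_j$
factors through an object $K_j$ on which $\zeta_1,\dots,\zeta_j$ act
nilpotently. Take $K_0=M_0$. Given $K_{j-1}$, the composite
$K_{j-1}\rar M_{j-1}\rar M_j$ is killed by some $\zeta_j^t$, so it extends over
$K_j=K_{j-1}/\zeta_j^t$. This proves the claim, and $K_r=0$.
\end{proof}

We next build a finite-dimensional substitute for the tower of universal
ghosts. Given $M\in\T$ and an integer $d$, put $U_0=M$ and form triangles
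\begin{equation}\label{eq:tower}
F_j\lrar U_j\lrar U_{j+1}\lrar\Sigma F_j\qquad(j\ge0),
\end{equation}
where the first map is given by a finite set of homogeneous generators of the
$R$-module $H^{\ge d}(U_j)$. Thus $F_j$ is a finite sum of objects $\Omega^iX$
with $i\ge d$, and $U_j\rar U_{j+1}$ is an eventual ghost. By the octahedral
axiom there are triangles
\begin{equation}\label{eq:W}
\Omega U_j\lrar W_j\lstk{a_j}M\lrar U_j\qquad\text{with }W_j\in\langle X\rangle_j.
\end{equation}

\begin{thm}\label{thm:local}
We have
\[
\loc(X)\le\gn(X)\le\gen(X)\le r\cdot\loc(X).
\]
If $\nu=r\cdot\loc(X)$ is finite, then every composite of $\nu$ eventual ghosts
in $\T$ whose domain lies in $\thick(X)$ is zero.
\end{thm}

\begin{proof}
We have noted the first two inequalities, so we may assume that $\nu$ is
finite. Let $M\in\thick(X)$. For any $d$, the tower~\eqref{eq:tower} lies in
$\thick(X)$, so $M\rar U_\nu$ is zero by Propositions~\ref{prop:torsion}
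and~\ref{prop:nilpotent}. Hence $M$ is a summand of $W_\nu$. This proves the
third inequality.

Now let $M=V_0\rar\cdots\rar V_\nu$ be eventual ghosts in $\T$. Choose $d$ so
that all of them are zero on $H^{\ge d}$, and form the tower for this $d$.
Given a map $U_j\rar V_j$, the composite $F_j\rar U_j\rar V_j\rar V_{j+1}$ is
zero, so there is a compatible map $U_{j+1}\rar V_{j+1}$. Starting from the
identity of $M$, we find that $M\rar V_\nu$ factors through the zero map
$M\rar U_\nu$.
\end{proof}

\section{Strongly generated subcategories}\label{sec:strong}

We can now say which thick subcategories have finite ghost number. The
idempotent in the following proof comes from the representability theorem of
Bondal and Van den Bergh~\cite{BvdB}; see also~\cite{Ro,SS}. That theorem
requires finiteness of cohomology in all degrees together, and
Theorem~\ref{thm:local} takes the place of this hypothesis.

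\begin{prop}\label{prop:adjoint}
If $\loc(X)$ is finite, then the inclusion of $\C=\thick(X)$ in $\T$ has a
right adjoint.
\end{prop}

\begin{proof}
Let $M\in\T$ and $\nu=r\cdot\loc(X)$, and form the tower~\eqref{eq:tower} with
$d=0$. The identity of $M$ and the map $u\colon U_\nu\rar U_{2\nu}$ extend to a
map between the triangles~\eqref{eq:W}. Let $c\colon W_\nu\rar W_{2\nu}$ be the
remaining component. For $C\in\C$, Theorem~\ref{thm:local} has two
consequences.
\begin{enumerate}
\item Every map $C\rar M$ lifts through $a_\nu$, since its composite with
$M\rar U_\nu$ is zero.
\item If $v\colon C\rar W_\nu$ satisfies $a_\nu v=0$, then $cv=0$. Indeed, $v$
lifts to a map $C\rar\Omega U_\nu$, and this lift is killed by $\Omega u$.
\end{enumerate}
By (1), $a_{2\nu}=a_\nu b$ for some $b\colon W_{2\nu}\rar W_\nu$. Put $e=bc$,
so that $a_\nu e=a_\nu$. Applying (2) to $1-e$ gives $e(1-e)=0$. Thus $e$ is
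idempotent, and its image is a summand $W\in\C$ of $W_\nu$. The map
$\uHom(C,W)\rar\uHom(C,M)$ is surjective by (1) and injective by (2). So $W$
represents the restriction of $\uHom(-,M)$ to $\C$.
\end{proof}

\begin{thm}\label{thm:blocks}
Let $A$ be a self-injective algebra with finitely generated cohomology, and let
$\C=\thick(X)$. Then the following are equivalent:
\begin{enumerate}
\item $\gn(X)$ is finite.
\item $\C$ is strongly generated.
\item The inclusion of $\C$ in $\stmod(A)$ has a right adjoint.
\end{enumerate}
If $A$ is symmetric, for example a group algebra, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\C=\stmod(B)$, where $B$ is a product of blocks of $A$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:local} and Proposition~\ref{prop:adjoint}, conditions (1)
and (2) are equivalent and imply (3). Suppose that $\rho$ is a right adjoint.
It is exact, and $\rho(A/J(A))$ lies in $\langle X\rangle_s$ for some $s$. If
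$J(A)^m=0$, then applying $\rho$ to the radical series of $M\in\C$ shows that
$M\cong\rho M$ lies in $\langle X\rangle_{sm}$. So (3) implies (2).

Clearly (4) implies (3). Assume that $A$ is symmetric and that (3) holds. Let
$\C^\perp$ be the thick subcategory of objects which receive no non-zero map
from $\C$. Tate duality
\[
\uHom(N,\Omega M)\cong\uHom(M,N)^*
\]
shows that there are also no non-zero maps from $\C^\perp$ to $\C$. Every $M$
lies in a triangle $\rho M\rar M\rar M'\rar\Sigma\rho M$ with $M'\in\C^\perp$,
and the last map must vanish. So every indecomposable module lies in $\C$ or in
$\C^\perp$.

If $S$ and $S'$ are simple modules with
$\operatorname{Ext}^1_A(S,S')=\uHom(S,\Sigma S')\neq0$, then they lie in the
same one of these two subcategories. The simple modules of a block are
connected by such extensions, and they generate its stable category. Hence the
stable category of each block is contained in $\C$ or in $\C^\perp$. This
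gives (4).
\end{proof}

\section{The finiteness criterion}\label{sec:criterion}

From now on $A=kG$ and $X=k$, so that ghosts have their usual meaning.

\subsection{Change of field}

\begin{prop}\label{prop:field}
For every finite group $G$ we have $\gn(kG)=\gn(\Fp G)$.
\end{prop}

\begin{proof}
Extension of scalars commutes with $\uHom$ and preserves the thick subcategory
generated by the trivial module. Hence $\gn(\Fp G)\le\gn(kG)$.

For the converse, let $f_i\colon M_{i-1}\rar M_i$, for $1\le i\le n$, be ghosts
in $\thick(k)$ with non-zero composite $f$. The $M_i$ are obtained from $k$ and
free modules by finitely many short exact sequences and direct sum
decompositions. All of these data, together with the $f_i$, are defined over a
finitely generated subring $\Gamma$ of $k$, using $\Gamma$-free
$\Gamma G$-modules and $\Gamma$-split sequences. We keep the same names over
$\Gamma$. We may invert finitely many non-zero elements of $\Gamma$, and so we
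may assume that $\Gamma$ is regular.

Let $L$ be one of the modules $M_i$ or $M_i^*$. By Evens' theorem, $H^*(G,L)$
is a finitely generated module over a finitely generated commutative
$\Gamma$-algebra. By generic freeness we may assume that all the $H^j(G,L)$ are
$\Gamma$-projective. Since $\Gamma$ has finite global dimension, the K\"unneth
spectral sequence shows that these groups then commute with every change of
scalars. After one more localisation, the finitely many groups
\[
\Tate^{0}(G,M_i),\qquad \Tate^{-1}(G,M_i),\qquad
\Tate^0(G,\Hom_\Gamma(M_0,M_n))
\]
are free and commute with change of scalars, and the class of $f$ is part of a
basis of the last of them.

The maps $H^j(G,f_i)$ and $H^j(G,f_i^*)$ for $j>0$, and $\Tate^j(G,f_i)$ for
$j=0,-1$, vanish over $k$. So they vanish over $\Gamma$, and hence over the
quotient $F$ of $\Gamma$ by a maximal ideal. By Tate duality the maps
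$f_i\otimes F$ are ghosts. They lie in $\thick(F)$, and their composite is
non-zero.

The field $F$ is finite, so restriction of scalars turns these maps into ghosts
in $\thick(\Fp)$. The composite is still non-zero, because $F/\Fp$ is separable
and so an $FG$-module $M$ is naturally a summand of $F\otimes_{\Fp}M$.
\end{proof}

\subsection{Modules supported on a line}
In this subsection $k$ is algebraically closed. We write $V_H$ for the
cohomology variety of a finite group $H$, so that $V_E=k\otimes_{\Fp}E$ when
$E$ is an elementary abelian $p$-group. A \emph{line} in $V_H$ is a homogeneous
irreducible closed subvariety of dimension one. A \emph{pair} $(E,\ell)$ in $H$
consists of an elementary abelian $p$-subgroup $E$ and a line
$\ell\subseteq V_E$ which is not contained in $V_{E'}$ for any $E'<E$. We use
the following results of Quillen, Avrunin--Scott and Carlson; see
\cite[Chapter~5]{Ben2}.
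\begin{itemize}
\item Every line in $V_H$ is the image $\ell_H$ of $\ell$ for a pair $(E,\ell)$
which is unique up to conjugacy in $H$.
\item The variety of a restricted module is the preimage of the original
variety. The variety of an induced module is the image.
\item A module has zero variety exactly when it is projective. There are no
non-zero stable maps between modules whose varieties meet only at zero.
\item A module whose variety is a finite union of lines is a direct sum of
modules supported on the individual lines. A homogeneous cohomology class which
is non-zero on a line acts invertibly on the modules supported there.
\end{itemize}

Fix a pair $(E,\ell)$ in $G$. Let $D\le N_G(E)$ be its stabiliser, and put
$C=C_G(E)$. For $E\le H\le G$, let $\T_H\subseteq\stmod(kH)$ consist of the
modules supported on $\ell_H$. The next statement goes back to
Benson~\cite{Ben1}. We include a proof of the form that we need.

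\begin{prop}\label{prop:induction}
Induction is an equivalence $\T_D\rar\T_G$.
\end{prop}

\begin{proof}
The restriction to $D$ of $M\in\T_G$ is supported on finitely many lines. Let
$\rho M$ be its summand supported on $\ell_D$. Then $\rho$ is right adjoint to
induction, and $\rho M=0$ only if $M=0$.

Let $N\in\T_D$. By Mackey's formula, the restriction of $N\up$ to $D$ is the
sum of $N$ and of modules obtained by restricting ${}^gN$ to $D\cap{}^gD$ and
inducing to $D$, with $g\notin D$. Suppose that $\ell_D$ lies in the variety of
one of the latter modules. Then some pair in $D\cap{}^gD$ is $D$-conjugate to
$(E,\ell)$ and ${}^gD$-conjugate to ${}^g(E,\ell)$. Since $D$ and ${}^gD$ fix
these two pairs, the pairs are equal. This contradicts $g\notin D$.

So the unit $N\rar\rho(N\up)$ is an isomorphism. It follows that $\rho$ kills
the cone of each counit map, and hence the counit is an isomorphism too.
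\end{proof}

\begin{prop}\label{prop:good}
If $C$ is $p$-nilpotent, then every composite of $\gn(kP)$ ghosts in
$\T_G\cap\thick(k)$ is zero.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:induction} and the Eckmann--Shapiro lemma, such a
chain of maps is induced from a chain of ghosts $f_i\colon N_{i-1}\rar N_i$ in
$\T_D$. Let $K$ be the normal $p$-complement of $C$, and let $Q$ be a Sylow
$p$-subgroup of $C$. We will show that the $f_i$ restrict to ghosts for $Q$.

Since $K$ is a normal $p'$-subgroup of $D$, we have $N_i=N_i^K\oplus N_i'$,
where $N_i'$ has no Tate cohomology. The module $N_i'\up$ lies in $\thick(k)$
and has no Tate cohomology, so it is stably zero. We may therefore assume that
$K$ acts trivially on each $N_i$. Restriction then identifies
$\Tate^*(C,N_i)$ with $\Tate^*(Q,N_i)$, and $H^*(C,k)$ with $H^*(Q,k)$.

The group $D/C$ acts on $\ell$ through a character $\chi$. The fixed space of
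$g\in D$ on $V_E$ is $V_{C_E(g)}$, so $\chi$ is faithful by the definition of a
pair. In particular, $D/C$ is cyclic of order prime to $p$. Choose a linear
form $y$ on $V_E$ which is a $D$-eigenvector and is non-zero on $\ell$, and
regard it as a class in $H^*(E,k)$. Its character is $\chi^{-1}$. As $E$ is
central in $Q$, the Evens norm of $y$ to $Q$ restricts to $y^{[Q:E]}$ on $E$.
By Maschke's theorem, $y^{[Q:E]}$ is thus the restriction of a homogeneous
eigenvector $\zeta\in H^*(C,k)$. The character $\chi^{-[Q:E]}$ of $\zeta$ is
again faithful.

The restriction of $N_i$ to $C$ is supported on the single line $\ell_C$, so
$\zeta$ acts bijectively on $\Tate^*(C,N_i)$. Let $v\in\Tate^*(C,N_{i-1})$ be a
$D/C$-eigenvector. For some $j\ge0$ the element $\zeta^jv$ is invariant, so it
is restricted from $\Tate^*(D,N_{i-1})$. Then $\zeta^jf_i(v)=f_i(\zeta^jv)=0$,
and hence $f_i(v)=0$. Eigenvectors span, so $f_i$ is a ghost for $C$ and
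therefore for $Q$.

By \cite[Proposition~4.9]{CCM} we have $\gn(kQ)\le\gn(kP)$. So the composite of
the $f_i$ vanishes on restriction to $Q$. Since $Q$ is a Sylow $p$-subgroup of
$D$, the composite is zero.
\end{proof}

The following fact is known~\cite{BCR,Ben1}, and is quickly deduced from
Proposition~\ref{prop:induction}.

\begin{prop}\label{prop:bad}
Suppose that every non-projective module in the principal block of $kG$ has
non-zero Tate cohomology. Then $C_G(g)$ is $p$-nilpotent for every $g$ of order
$p$.
\end{prop}

\begin{proof}
Take $E=\langle g\rangle$ and $\ell=V_E$, so that $D=N_G(E)$ and $C=C_G(g)$.
For a simple $k[D/E]$-module $S$, let $U_S$ be its projective cover over
$k[D/E]$. As a $kD$-module, $U_S$ lies in $\T_D$. Since $E$ acts trivially on
these modules, no non-zero map between them, or from $k$ to one of them,
factors through a projective $kD$-module. By
Proposition~\ref{prop:induction}, each $U_S\up$ is an indecomposable object of
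$\stmod(kG)$. Moreover $\Tate^0(G,U_k\up)\ne0$, so $U_k\up$ belongs stably to
the principal block.

Let $S$ be a composition factor of $U_k$. There is a non-zero stable map
$U_S\up\rar U_k\up$, so $U_S\up$ also belongs stably to the principal block.
Hence $\Tate^*(D,U_S)\neq0$. As $U_S$ is periodic and $[D:C]$ is prime to $p$,
it follows that $H^*(C,U_S)\ne0$. Since $U_S$ is projective over $C/E$, the
spectral sequence of the central extension $E\rar C\rar C/E$ gives
\[
H^*(C,U_S)\cong H^*(E,k)\otimes (U_S)^C.
\]
So $(U_S)^C$ is a non-zero $kD$-submodule of $U_S$, and it contains the socle
$S$.

We have shown that $C$ acts trivially on every composition factor of $U_k$. It
therefore acts on $U_k$ through a $p$-group $C/C_0$, where $C_0\supseteq E$ is
the kernel of the action. The group $C_0/E$ acts trivially on a non-zero
projective module, so its order is prime to $p$. By the Schur--Zassenhaus
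theorem $C_0=E\times K$, and $K$ is a normal $p$-complement in $C$.
\end{proof}

\subsection{The main theorem}
We return to an arbitrary field and assemble the pieces.

\begin{thm}\label{thm:main}
Let $G$ be a finite group, and let $k$ be a field whose characteristic $p$
divides $|G|$. Then the following are equivalent:
\begin{enumerate}
\item The ghost number of $kG$ is finite.
\item The generating number of $kG$ is finite.
\item $\thick(k)$ is the stable category of the principal block of $kG$.
\item The centraliser of every element of order $p$ in $G$ is $p$-nilpotent.
\end{enumerate}
If these conditions hold, then
\[
\gn(kP)\le\gn(kG)\le\gen(kG)\le r\cdot\gn(kP)\le r(m-1),
\]
where $P$ is a Sylow $p$-subgroup, $r$ is the $p$-rank, and $m$ is the
nilpotency index of $J(kP)$.
\end{thm}

\begin{proof}
The first three conditions are equivalent by Theorem~\ref{thm:blocks}. If (1)
holds, then it holds over the algebraic closure $\bar k$ by
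Proposition~\ref{prop:field}. So (3) holds over $\bar k$. Every non-zero object
of $\thick(\bar k)$ has non-zero Tate cohomology, and
Proposition~\ref{prop:bad} gives (4).

Assume (4), and put $n=\gn(kP)=\gn(\bar kP)$. By \cite[Theorem~4.7]{CCM},
$n\le m-1$. Consider a chain of $n$ ghosts between objects of $\thick(k)$
concentrated at a point. Over $\bar k$ these modules are supported on finitely
many lines. The chain thus splits as a direct sum of chains of ghosts in
$\thick(\bar k)$, each supported on one line. The centraliser of a non-trivial
elementary abelian $p$-subgroup is contained in the centraliser of an element
of order $p$, so it is $p$-nilpotent. By Proposition~\ref{prop:good}, the
composite vanishes over $\bar k$, and hence over $k$.

So the local ghost number is at most $n$, and Theorem~\ref{thm:local} gives
$\gn(kG)\le\gen(kG)\le rn$. This proves (2) and the upper bounds. Christensen
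and Wang \cite[Section~4.2]{CW2} proved that (3) implies $\gn(kP)\le\gn(kG)$.
\end{proof}

\section{Ghost length and generating length}\label{sec:lengths}

The ghost length and the generating length of a module agree when $k$ is
periodic, and also when either of them is one \cite[Section~2.3]{CW1}. If they
always agreed, the equivalence of (1) and (2) in Theorem~\ref{thm:main} would
be immediate. We now show that they do not.

In this section $p=2$ and $G=\langle g\rangle\times V$, where $g$ has order two
and $V$ is the Klein four group. Put $a=g-1$ and $H(-)=\Tate^*(G,-)$. We take
\[
R=H^*(G,k)=k[x,y,z]\qquad\text{and}\qquad S=H^*(V,k)=k[y,z],
\]
with $x$ inflated from $\langle g\rangle$. As an $S$-module,
$\Tate^*(V,k)=S\oplus S^-$, where $S^-$ is the part of negative degree. The
generator $\varepsilon$ of $\Tate^{-1}(V,k)$ annihilates all homogeneous
elements of non-zero degree. We will use the fact that the dual of a ghost in
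$\stmod(kG)$ is a ghost \cite[Theorem~2.5]{CCM}.

\subsection{The module}
Identify $\stmod(kG)$ with the homotopy category of acyclic cochain complexes
of finitely generated free modules, so that $H(L)$ is the cohomology of $L^G$.
Let $(I,d)$ be the minimal complete resolution of $k$ over $kV$, and let $e$ be
a chain endomorphism of $I$ of degree $-1$ representing $\varepsilon$. With $t$
a symbol of degree two, define acyclic complexes
\[
L_{ij}=\bigoplus_{l=i}^{j}\,(k\langle g\rangle\otimes I)\,t^l
\qquad\text{with differential } d+aet,
\]
where $t^{j+1}$ is read as zero. Then
\begin{equation}\label{eq:HL}
H(L_{ij})=\bigoplus_{l=i}^{j}\Tate^*(V,k)\,t^l,
\qquad\text{with $x$ acting as $\varepsilon t$.}
\end{equation}
Indeed, the $g$-fixed subcomplex is $\bigoplus It^l$ with differential $d$,
which gives~\eqref{eq:HL} as an $S$-module. The class $x$ acts as the
connecting map of the sequence $0\rar L^G\rar L^V\lstk{a}L^G\rar0$, and this
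map is $\varepsilon t$.

The complex $L_{00}$ corresponds to the two-dimensional module $k[G/V]$, and
$L_{11}=\Omega^2L_{00}$. So $L_{11}$ and its dual have generating length at
most two. The stable endomorphism ring of $L_{11}$ is $k[a]/(a^2)$, and $a$
acts as zero on its Tate cohomology.

Our module is $M=L_{01}$. It lies in a triangle
\begin{equation}\label{eq:M}
L_{11}\lstk{\iota}M\lstk{\pi}L_{00}\lstk{\gamma}\Sigma L_{11},
\end{equation}
in which $\gamma$ is given by $aet$. Hence $a\gamma=0$. Note that
$L_{12}=\Omega^2M$, and that the projection $L_{12}\rar L_{11}$ is
$\Omega^2\pi$.

The next proposition says that a factorisation through a finite-dimensional
module ties positive Tate cohomology to negative Tate cohomology. Its proof
uses a simple case of the local duality of Benson and Greenlees~\cite{BG}.

\begin{prop}\label{prop:obstruction}
Let
\[
L_{12}\lstk{\alpha}Y\lstk{\beta}M\lstk{h}\Sigma L_{12}
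\]
be a triangle in which $h$ is a composite of two ghosts in $\stmod(kG)$. Let
$\sigma\colon L_{11}\rar Y$ and $q\colon Y\rar L_{11}$ satisfy
$\beta\sigma=\iota$ and $q\alpha=\Omega^2\pi$. Then $q\sigma$ is a multiple of
$a$.
\end{prop}

\begin{proof}
Write $q\sigma=c+c'a$ with $c,c'\in k$. Let $h$ be the composite of the ghosts
$M\rar N\rar\Sigma L_{12}$, and let $Y'$ be the fibre of $M\rar N$. The
factorisation extends to a map of triangles, with a component $Y'\rar Y$ over
$M$.

Let $\Phi$ be any homological functor on $\stmod(kG)$ which kills ghosts. Then
$\Phi Y'\rar\Phi M$ is onto, and its kernel, the image of $\Phi\Omega N$, maps
to zero in $\Phi Y$. So $Y'\rar Y$ induces a section
$s_\Phi\colon\Phi M\rar\Phi Y$ of $\Phi\beta$. Put
\[
\theta_\Phi=\Phi(q)\,s_\Phi\,\Phi(\iota)\colon\Phi L_{11}\lrar\Phi L_{11}.
\]
By construction, $s_\Phi$ and $\theta_\Phi$ commute with all natural
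transformations between such functors.

First take $\Phi=H$. The section $s=s_H$ is $R$-linear of degree zero. In
$H(M)$ we have $\varepsilon t=x\cdot1$, and $x$ annihilates $H(L_{11})$.
Therefore
\begin{equation}\label{eq:negative}
\theta_H(\varepsilon t)=x\cdot qs(1)=0.
\end{equation}
Next, $s(t)-\sigma(t)=\alpha(v)$ for some $v\in H^2(L_{12})$. The map
$H(\alpha)$ is injective, and $xt=0$ in both $H(M)$ and $H(L_{11})$. So $xv=0$.
By~\eqref{eq:HL}, $v$ lies in $\Tate^{-2}(V,k)t^2$, and thus $q\alpha(v)=0$. We
conclude that
\begin{equation}\label{eq:positive}
\theta_H(t)=q\sigma(t)=ct.
\end{equation}

To compare these two equations we use two more functors. Let $\fp=(x)$, and let
a subscript $\fp$ denote graded localisation. There is a triangle
$\kappa\rar k_\fp\rar k_\fp[x^{-1}]$ in $\StMod(kG)$, in which tensoring with
the second or third object localises Tate cohomology in the indicated
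way~\cite{BIK}. Put
\[
\Phi_+=H(k_\fp\otimes-)=H(-)_\fp\qquad\text{and}\qquad\Phi_-=H(\kappa\otimes-).
\]
Clearly $\Phi_+$ kills ghosts. Since $H(k)_\fp=R_\fp$, the module $E=H(\kappa)$
is a shift of $R_\fp[x^{-1}]/R_\fp$, which is an injective graded $R$-module.
The natural map
\begin{equation}\label{eq:duality}
\Phi_-(N)=\tExt^*(N^*,\kappa)\lrar\Hom_R^*(H(N^*),E)
\end{equation}
is therefore a map of homological functors. It is an isomorphism for $N=k$,
since $y$ acts bijectively on $E$ and locally nilpotently on $H(k)/R$. So it is
an isomorphism on $\stmod(kG)$, and $\Phi_-$ kills ghosts as well.

The $R_\fp$-module $\Phi_+(L_{11})$ is generated by $t$, so
$\theta_{\Phi_+}=c$ by~\eqref{eq:positive}. As $x$ annihilates $H(L_{11})$, the
natural map $\Phi_-\rar\Phi_+$ is an isomorphism on $L_{11}$. Hence
$\theta_{\Phi_-}=c$.

Finally, choose a non-zero $w\in E^0$ with $xw=0$, and a $k$-linear map
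$E^0\rar k$ sending $w$ to $1$. Using~\eqref{eq:duality} and Tate duality, this
map gives a natural transformation
\[
\Phi_-^0(N)\lrar H^0(N^*)^*\cong H^{-1}(N).
\]
For $N=L_{00}$ we have $H(N^*)\cong S\oplus S^-$. The $R$-linear map sending
$1$ to $w$ and $S^-$ to zero has non-zero image in
$H^{-1}(L_{00})=k\varepsilon$. Shifting degrees, we obtain a natural
transformation $\Phi_-^2\rar H^1$ whose image on $L_{11}$ contains
$\varepsilon t$. It follows that $\theta_H(\varepsilon t)=c\,\varepsilon t$,
and~\eqref{eq:negative} gives $c=0$.
\end{proof}

\subsection{The two lengths}

\begin{thm}\label{thm:lengths}
The $k(C_2)^3$-module $M$ has ghost length two and generating length three.
\end{thm}

\begin{proof}
We begin with the generating length. The inclusions and projections give a
short exact sequence of complexes
\[
0\lrar L_{12}\lstk{\alpha}Y=L_{11}\oplus L_{02}\lstk{\beta}M\lrar0.
\]
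Let $h$ be its connecting map. Taking $\sigma$ and $q$ to be the inclusion and
projection of the first summand, we have $q\sigma=1$. By
Proposition~\ref{prop:obstruction}, $h$ is not a composite of two ghosts in
$\stmod(kG)$. In particular, $h\ne0$.

Define a section $s$ of $H(\beta)$ by mapping $St$ identically into $H(L_{11})$
and $\Tate^*(V,k)\oplus S^-t$ identically into $H(L_{02})$. It is $R$-linear
by~\eqref{eq:HL}. Every class of negative degree in $H(k)$ is divisible by
$x^2$, and $x^2$ annihilates $H(M)$ and $H(Y)$. So $s$ is $H(k)$-linear. Its
existence also shows that $H(\alpha)$ is injective.

Choose a triangle $F\rar M\rar U\rar\Sigma F$ in $\StMod(kG)$, where $F$ is a
direct sum of suspensions of $k$ and $M\rar U$ is a ghost
\cite[Section~3]{CCM}. Since $H(F)$ is free over $H(k)$, the map $F\rar M$
lifts to a map $F\rar Y$ which induces the composite of $H(F)\rar H(M)$ and
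$s$. Completing to a map of triangles factors $h$ as
$M\rar U\lstk{u}\Sigma L_{12}$, with $(\Sigma\alpha)u$ equal to
$U\rar\Sigma F\rar\Sigma Y$. The latter composite is zero on $H$, so $u$ is a
ghost. Thus $h$ is a non-zero composite of two ghosts in $\StMod(kG)$. By the
ghost lemma, the generating length of $M$ is at least three. It is at most
three by \cite[Theorem~4.7]{CCM}, since $J(kG)^4=0$.

We turn to the ghost length. Tate duality is given by trace maps
$\tr\colon\uHom(N,\Omega N)\rar k$. For $u\colon N\rar N'$ and
$v\colon N'\rar\Omega N$, the pairing $\tr(vu)$ is perfect and equals
$\tr((\Omega u)v)$. If some composite of two ghosts in $\stmod(kG)$ starting at
$M$ were non-zero, there would therefore be such a composite
$h\colon M\rar\Omega M=\Sigma L_{12}$ with $\tr(h)\neq0$.

Complete this $h$ to a triangle as in Proposition~\ref{prop:obstruction}. The
ghost lemma, applied to $L_{11}$ and to its dual, gives $h\iota=0$ and
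$(\Omega\pi)h=0$. So maps $\sigma$ and $q$ as in that proposition exist. Extend
$\sigma$ and $1_M$ to a map of triangles out of~\eqref{eq:M}. We obtain
$h'\colon L_{00}\rar\Sigma L_{12}$ with $h'\pi=h$ and
$(\Sigma\alpha)h'=(\Sigma\sigma)\gamma$. Then
\[
\tr(h)=\tr((\Omega\pi)h')=\tr(\Sigma(q\alpha)\,h')=\tr(\Sigma(q\sigma)\,\gamma)=0,
\]
because $q\sigma$ is a multiple of $a$ and $a\gamma=0$. This contradiction
shows that the ghost length is at most two. It is not one, since the generating
length is not one.
\end{proof}

\section{Computing ghost numbers}\label{sec:computing}

\subsection{Groups of $p$-rank one}
When $r=1$, the bounds in Theorem~\ref{thm:main} coincide. The first part of
the next corollary was proved in~\cite{CW2} for the ghost number when $P$ is
normal.

\begin{cor}
Let $P$ be a Sylow $p$-subgroup of $G$. Then we have the following:
\begin{enumerate}
\item If $P$ is cyclic, then $\gn(kG)=\gen(kG)=\lfloor |P|/2\rfloor$.
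\item If $P$ is generalised quaternion, then both numbers equal $\gn(kP)$ when
$G$ is $2$-nilpotent, and both are infinite otherwise.
\end{enumerate}
In particular, $SL_2(q)$ has infinite ghost number in characteristic two for
every odd $q$.
\end{cor}

\begin{proof}
A $p'$-automorphism of a cyclic $p$-group which fixes an element of order $p$
is trivial. So in case (1) the centralisers of elements of order $p$ are
$p$-nilpotent, by Burnside's transfer theorem. The value
$\gn(kP)=\lfloor|P|/2\rfloor$ is \cite[Theorem~5.4]{CCM}.

In case (2), let $g$ be the unique involution of $P$. The normaliser of every
non-trivial subgroup of $P$ lies in $C_G(g)$. By Frobenius' normal complement
theorem, $C_G(g)$ is $2$-nilpotent if and only if $G$ is.
\end{proof}

\subsection{Symmetric groups}

\begin{cor}
Let $n\ge p$. The ghost number of $kS_n$ is $\lfloor p/2\rfloor$ if $n<2p$. It
is infinite for $n\ge2p$, except that it is finite when $p=2$ and $n$ is $4$ or
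$5$.
\end{cor}

\begin{proof}
For $n<2p$ the Sylow $p$-subgroup has order $p$. The centraliser of a $p$-cycle
is $C_p\times S_{n-p}$. It fails to be $p$-nilpotent when $p$ is odd and
$n\ge2p$, and when $p=2$ and $n\ge6$. In $S_4$ and $S_5$, the centraliser of an
involution is a $2$-group or $C_2\times S_3$, and these are $2$-nilpotent.
\end{proof}

\subsection{Simple groups in characteristic two}
Gorenstein~\cite{Go} proved that a non-abelian simple group in which all
involutions have $2$-nilpotent centralisers is $PSL_2(q)$, a Suzuki group,
$A_7$ or $PSL_3(4)$. By Theorem~\ref{thm:main}, every other non-abelian simple
group has infinite ghost number in characteristic two. We finish by computing
the ghost number for one of the remaining families.

\begin{prop}
Let $p=2$ and $r\ge2$, and let $G$ be $SL_2(2^r)$ or its Borel subgroup. Then
$\gn(kG)=r$.
\end{prop}

\begin{proof}
The Sylow subgroup $P\cong(C_2)^r$ is the centraliser of each of its
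involutions, and $\gn(kP)=r$ by \cite[Corollary~5.13]{CCM}. So
Theorem~\ref{thm:main} gives $\gn(kG)\ge r$. Distinct conjugates of $P$
intersect trivially, so restriction to the Borel subgroup is a stable
equivalence. We may thus assume that $G=P\rtimes W$, with $W$ cyclic of order
$2^r-1$. By Proposition~\ref{prop:field} we may also take $k$ algebraically
closed.

We have $H^*(P,k)=k[y_1,\dots,y_r]$, where each $y_i$ is a $W$-eigenvector with
faithful character. For a $kG$-module $N$, choose finitely many homogeneous
eigenvectors generating $H^*(P,N)$ over this ring. In large degrees, the
product of a generator and a monomial has some exponent at least $|W|$. It is
therefore a power of some $y_i$ times a $W$-invariant class. Since the
invariant classes come from $G$, every ghost for $G$ restricts to an eventual
ghost for $P$.

Given a chain of $r$ ghosts for $G$, restrict it to $P$ and suspend it so that
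all the maps are zero on $\Tate^0(P,-)$. For a projective-free $kP$-module this
group is the socle. So on projective-free representatives each map kills the
socle, and carries the $j$th term of the socle series into the $(j-1)$st, as in
\cite[Corollary~2.3]{CCM}. Such modules have socle length at most $r$. Hence
the composite is zero over $P$, and therefore over $G$.
\end{proof}

\begin{rem}
The case $r=2$ shows that $A_4$ and $A_5$ have ghost number two in
characteristic two. For $A_4$, the bounds in~\cite{CW2} were two and four.
\end{rem}

\end{document}
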